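\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\names}{\mathcal{A}}
\newcommand{\info}{\mathcal{I}}
\newcommand{\menu}{\mathcal{M}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Truthful Online Auctions with Subadditive Buyers\\ Need Linearly Many Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller has $m$ items and faces $n$ buyers who arrive one at a time, with valuations drawn from independent distributions. The seller knows these distributions only through samples and wants a constant fraction of the optimal welfare. Very few samples suffice in two settings. A single sample gives a non-truthful algorithm for subadditive buyers, and $O(\log\log m)$ samples give a truthful mechanism for XOS buyers. This paper asks how many samples are needed when the buyers are subadditive and the mechanism must be truthful.

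Our main result is that $\Omega(m)$ samples per buyer are necessary for any constant competitive ratio. The bound applies to all universally truthful online mechanisms, including those with arbitrary adaptive bundle prices and unlimited computation. It holds with bounded values and a constant number of buyers. The proof builds subadditive valuations from digraphs of large girth in which every small set of vertices is dominated. We also give a $(5+\epsilon)$-competitive universally truthful mechanism that uses $O(m\log n)$ samples, for any constant $\epsilon>0$. The sample complexity is therefore linear in $m$, up to a factor of $\log n$.
\end{abstract}

\section{Introduction}

In an online combinatorial auction, each arriving buyer reports a valuation over bundles of $m$ items and must immediately be given a bundle and charged a price. The valuations come from independent distributions, and the benchmark is the expected welfare of the best allocation in hindsight. When the distributions are known, incentives cost nothing, because the optimal online algorithm can be implemented by posting bundle prices. The resulting mechanism is $2$-competitive for XOS buyers~\cite{FGL15} and $O(1)$-competitive for the larger class of subadditive buyers~\cite{CC23,KMRS26}.

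D\"utting, Kesselheim, Lucier, Reiffenh\"auser, and Singla~\cite{DKLRS24} studied what remains possible when the seller has only samples. For XOS buyers they obtained a constant ratio from one sample without truthfulness, and from polynomially many samples with truthfulness. They asked whether truthfulness is possible with polylogarithmically many samples, and whether subadditive buyers can be handled with samples. Both questions have recently received positive answers. Rubinstein and Singla~\cite{RS26} gave a universally truthful $(2+\epsilon)$-competitive mechanism for XOS buyers from $O(\log\log m)$ samples. Chawla and Dang~\cite{CD26} gave a non-truthful $O(1)$-competitive algorithm for subadditive buyers from one sample.

So truthfulness alone needs very little data, and so does subadditivity alone. This leaves the case that combines them:

\begin{quote}
\emph{How many samples does a truthful online mechanism need in order to be $O(1)$-competitive for subadditive buyers?}
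\end{quote}

We determine the answer up to a factor of $\log n$.
\begin{enumerate}
\item \emph{Lower bound.} Every universally truthful $O(1)$-competitive mechanism needs $\Omega(m)$ samples per buyer. In particular, the polylogarithmic sample complexity sought in~\cite{DKLRS24} is impossible for subadditive buyers.
\item \emph{Upper bound.} With $O(m\log n)$ samples per buyer, posted bundle prices are $(5+\epsilon)$-competitive, even for unbounded values.
\end{enumerate}
The table shows the number of samples for a constant ratio in each setting.
\begin{center}
\begin{tabular}{l|cc}
 & XOS & Subadditive\\ \hline
No incentive constraints & $1$ \cite{DKLRS24} & $1$ \cite{CD26}\\
Universally truthful & $O(\log\log m)$ \cite{RS26} & $\Omega(m)$ and $O(m\log n)$ (this paper)
\end{tabular}
\end{center}

\subsection{Mirroring and Dynamic Programming for Known Distributions}

It helps to recall the two existing ways of serving subadditive buyers.

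\para{Mirroring.} The algorithms of~\cite{CC23,MNPSSS26,KMRS26} simulate a second copy of the market and hold back items according to its requests. The real and simulated requests are exchangeable. Permuting them gives a constant number of bundles, each distributed like the bundle a buyer receives, that together cover the bundle she requested. By subadditivity she keeps a constant fraction of her value. This argument needs the requests to be independent of what is held back. A strategic buyer, however, chooses after seeing what is on offer.

\para{Dynamic Programming.} A truthful alternative charges for each bundle the expected loss that its sale causes to later buyers~\cite{CC23}. This requires the future value of each of the $2^m$ sets of items that might remain. For XOS buyers one can replace this table by one price per item and learn the prices in parallel. Our lower bound shows that subadditive buyers admit no comparable saving in samples.

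\subsection{A Linear Lower Bound}

\begin{theorem}\label{thm:lower}
For every $\gamma\ge1$ there are an integer $n$ and a constant $c>0$ such that the following holds for all sufficiently large $m$. No universally truthful online mechanism for $n$ subadditive buyers and $m$ items that uses at most $cm$ samples per buyer is $\gamma$-competitive.
\end{theorem}

The hard distributions have finite support and values in $[0,4]$, so heavy tails play no role. The mechanism may see every sampled and reported valuation in full. The theorem also holds for random arrival order, and even when the mechanism adaptively chooses which buyer to serve next. The proof has three ingredients.

\para{Breaking the Symmetry with a Digraph.} We fix exponentially many random-looking bundles and label some of them by vertices of a digraph with no short cycles. An \emph{ordinary} buyer wants one of these bundles. Roughly, she attaches little value to a set of leftover items if it has been picked over by buyers whose bundles \emph{dominate}, in the digraph, the bundles used to decide what was held back from them. A mirroring argument would need runs that hold back items for one another, and this creates a short cycle. More generally, we show that a small number of these low-value sets never covers her bundle. Hence the low values are consistent with subadditivity.

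\para{Spoilers.} A small fraction of the buyers are \emph{spoilers}. A spoiler has high value exactly for the sets that an ordinary buyer would value and whose label has the domination property. We use a digraph in which every small set of vertices is dominated, so a suitable label exists whatever the mechanism holds back. A packing argument shows that very few spoilers can obtain their high value in any one run.

\para{Hiding the Labels.} A seller who knew the labels would refuse to sell labeled bundles. We let each valuation miss each label with a small constant probability. With only $cm$ samples, exponentially many labeled bundles are missed by all the samples, and they look exactly like the bundles of ordinary buyers. A truthful mechanism that serves ordinary buyers must then let the spoilers through, which the packing argument forbids.

\subsection{A Nearly Matching Mechanism}

\begin{theorem}\label{thm:upper}
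For every $\epsilon\in(0,1]$ there is a universally truthful online mechanism for subadditive buyers that uses $O(\epsilon^{-3}m\log(2n))$ samples per buyer and obtains at least a $(1/5-2\epsilon)$ fraction of the expected optimal welfare.
\end{theorem}

This is the easier direction. The mechanism either sells all items as one bundle or posts the dynamic programming prices of a truncated empirical distribution. The set of unsold items can evolve in only $n^m$ ways, which limits overfitting. The mechanism takes exponential time.

\subsection{Further Related Work}

\noindent\textbf{Subadditive Prophet Inequalities.} Static item prices give ratio $O(\log\log m)$~\cite{DKL20}. Correa and Cristi~\cite{CC23} proved the first constant, $6$. MacRury et al.~\cite{MNPSSS26} achieved it efficiently up to $\epsilon$, and Kroll et al.~\cite{KMRS26} improved it to $4$. The last two papers also give non-truthful algorithms from polynomially many samples. Ratio $2$ is impossible~\cite{CZ26a,KMRS26}. Like our ordinary valuations, the hard valuations in those two impossibility results can be described by minimum covers.

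\para{Prophet Inequalities from Samples.} This line of work began with~\cite{AKW14}. Without incentive constraints, one sample gives the optimal ratio $2$ for a single item~\cite{RWW20} and for XOS buyers~\cite{CZ26b}. Empirical dynamic programs for a single item were analyzed in~\cite{GHTZ21,JKMS24}, and Theorem~\ref{thm:upper} takes the same general approach.

\para{Techniques.} The digraphs we use are due to Anbalagan et al.~\cite{AHLNVW15}, who derived them from a theorem of Haight~\cite{Hai73} in order to study well-supported Nash equilibria. Hiding a bad option among exponentially many, each of which a sample misses with constant probability, is the idea behind lower bounds for empirical risk minimization~\cite{SSSS10,Fel16}. We also use the energy increment argument from the regularity lemma~\cite{Sze78}.

\section{Preliminaries}

\noindent\textbf{Auctions and Samples.} There are buyers $[n]$ and a set $M$ of $m$ items. Valuations $v:2^M\to\mathbb R_+$ are monotone and satisfy $v(\emptyset)=0$. A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. Buyer $t$ has valuation $v_t\sim D_t$, independently of the others. We write $\OPT$ for the expected maximum of $\sum_t v_t(T_t)$ over disjoint bundles $T_1,\dots,T_n$, and assume it is finite.

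A $k$-sample online mechanism first sees $k$ independent draws from each $D_t$. The buyers then arrive in the order $1,\dots,n$. Each reports a valuation, irrevocably receives a bundle of remaining items, and makes a payment. The mechanism is \emph{$\gamma$-competitive} if its expected welfare is at least $\OPT/\gamma$ for all distributions. The expectation includes the samples.

\para{Truthfulness.} A deterministic mechanism is \emph{truthful} if, for all samples and all reports of the other buyers, a truthful report maximizes a buyer's value minus payment. A \emph{universally truthful} mechanism is a distribution over such mechanisms. The posted-price mechanisms of~\cite{DKLRS24,RS26} are of this kind.

\para{Results We Use.} The first two statements are used for the lower bound and the third for the upper bound.

\begin{theorem}[Anbalagan et al.~\cite{AHLNVW15}]\label{thm:digraph}
For all positive integers $g$ and $K$ there is a finite digraph with no directed cycle of length at most $g$ in which, for every set $X$ of at most $K$ vertices, some vertex has an arc to every vertex of $X$.
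\end{theorem}

\begin{theorem}[Gallai and Milgram~\cite{GM60}]\label{thm:gm}
If every independent set of a digraph has at most $w$ vertices, then its vertices can be partitioned into at most $w$ directed paths.
\end{theorem}

\begin{theorem}[Kroll et al.~\cite{KMRS26}]\label{thm:known}
For known, independent, finitely supported distributions over subadditive valuations and any fixed arrival order, the optimal online algorithm has expected welfare at least $\OPT/4$.
\end{theorem}

\section{Truthful Mechanisms Need Linearly Many Samples}

In this section we prove Theorem~\ref{thm:lower}. Fix an integer $C>128\gamma$ and set
\begin{gather*}
B=2C,\qquad J=2^{C(B+1)+1},\qquad \alpha_1=(4C)^{-4},\qquad \alpha_{j+1}=\alpha_j^5,\qquad n=\alpha_J^{-6},\\
p=1/n,\qquad \tau=n^{-(B+4)},\qquad L=16C^3/\tau,\qquad K=n^L.
\end{gather*}
Let $\Gamma$ be the digraph of Theorem~\ref{thm:digraph} for $g=Cn$ and this $K$, let $|\Gamma|$ be its number of vertices, and let $\delta=1/(8C^2n^2K|\Gamma|)$. None of these quantities depends on $m$. We make no attempt to optimize them.

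\subsection{Items, Labels, and Valuable Bundles}

\noindent\textbf{Items.} Let $c_0=p^K/(16K)$ and $N=\lfloor e^{c_0m}\rfloor$. Each buyer $t$ has her own set $\names_t$ of $N$ \emph{names}, and $\names$ is the disjoint union of these sets. Let $\Omega=\{0,1\}^{\names}$, with the product measure $\mu$ under which each coordinate is $1$ with probability $p$. An \emph{event} is a subset of $\Omega$.

Each item is a point $z\in\Omega$, with repetitions allowed. Name $a$ stands for the bundle $A_a=\{z\in M:z_a=1\}$. For $V\subseteq\names$ and $x\in\Omega$, the \emph{cell} $[x]_V$ is the set of items that agree with $x$ on $V$. Random items give the following lemma, proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:items}
For all sufficiently large $m$ the items can be chosen so that:
\begin{enumerate}
\item[(a)] for all $|V|\le K$ and $x\in\Omega$, the fraction $|[x]_V|/m$ is within a factor $2$ of $\mu\{y:y|_V=x|_V\}$;
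\item[(b)] for every $t$, each item lies in $A_a$ for at most $2pN$ names $a\in\names_t$.
\end{enumerate}
\end{lemma}

Fix such items. For $|V|\le K$ all cells are nonempty, and we write $d_V(T,x)=|T\cap[x]_V|/|[x]_V|$ for the density of a bundle $T$ in a cell. A mechanism may sell arbitrary bundles. We summarize a bundle by events on which it remains dense after conditioning on further names.

\begin{definition}[Sketch]
Let $\ell\in[L]$. A \emph{level-$\ell$ sketch} of a bundle $T$ at a name $a$ is a pair $(U,G)$, where $U\subseteq\names\setminus\{a\}$ has size less than $n^{\ell-1}$ and the event $G$ depends only on the coordinates in $U$, such that for every $V\supseteq U\cup\{a\}$ with $|V|\le n^\ell$,
\begin{equation}\label{eq:sketch}
\mu\{x\in G:\ x_a=1\text{ and }d_V(T,x)<1/B\}\le\tau .
\end{equation}
\end{definition}

\noindent\textbf{Labels.} A \emph{labeling} $\lambda$ assigns to each name either a vertex of $\Gamma$ or the blank symbol $\bot$. We write $a\to b$ if neither name is blank and $(\lambda(a),\lambda(b))$ is an arc of $\Gamma$. For the next three definitions fix a buyer $t$ and a labeling $\lambda$. Call a name \emph{relevant} if it is not blank and lies outside $\names_t$.

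\begin{definition}[Ladder]
A \emph{ladder} is a sequence of at most $n$ \emph{rungs} $(a_i,U_i,G_i)$. The $a_i$ are distinct relevant names, $U_i\subseteq\names\setminus\{a_i\}$, and the event $G_i$ depends only on $U_i$. Rung $i$ \emph{hits} $x$ if $x\in G_i$ and $x_{a_i}=1$. We require:
\begin{enumerate}
\item[(L1)] $a_{i+1}\to a_i$ for all consecutive rungs;
\item[(L2)] for each relevant name $b$, there is at most one $i$ with $b\in U_i$ and $a_i\not\to b$;
\item[(L3)] the set of points hit by more than $B$ rungs has measure at most $n\tau$.
\end{enumerate}
\end{definition}

One should think of $G_i$ as the region offered to an earlier buyer, and of a hit as a partial sale. An event is stale if most of it has been offered many times, at each of $J$ scales.

\begin{definition}[Stale event]
An event $G$ is \emph{stale} if there are a ladder and sets of rungs $W_1,\dots,W_J$, called \emph{windows}, with the following two properties. For $j<j'$, every rung of $W_j$ precedes every rung of $W_{j'}$. For every $j\in[J]$ and every event $E$,
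\begin{equation}\label{eq:stale}
\mu(E\cap G)\ge\alpha_j\quad\Longrightarrow\quad\sum_{i\in W_j}\mu(E\cap G_i)\ge\alpha_j^4\,n/4 .
\end{equation}
\end{definition}

Ladders and windows may be empty, so every event of measure less than $\alpha_J$ is stale.

\begin{definition}[Valuable bundle]
Let $a\in\names_t$. A bundle $T$ is \emph{valuable for $(t,a,\lambda)$} if, for at least $L/(2C)$ levels $\ell$, it has a level-$\ell$ sketch $(U,G)$ at $a$ in which $G$ is not stale. A choice of one such sketch at each of at least $L/(2C)$ levels is a \emph{witness}. The \emph{scope} of the witness is the union of its sets $U$.
\end{definition}

We record four immediate facts. A scope has fewer than $K$ names and does not contain $a$. A witness for $T$ is also a witness for every superset of $T$. The witnesses do not depend on the labels of names in $\names_t$. Finally, the empty bundle is not valuable, since for it \eqref{eq:sketch} forces $\mu(G)\le n\tau<\alpha_J$.

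\subsection{The Hard Distribution and Proof Overview}

First draw a hidden labeling $\theta$. Independently for each name, $\theta$ is blank with probability $1-1/C$, and otherwise is a uniformly random vertex of $\Gamma$. Given $\theta$, the distribution $D_t^\theta$ generates a \emph{type} of buyer $t$ as follows, with all choices independent.
\begin{enumerate}
\item Obtain $\lambda$ from $\theta$ by making each name blank with probability $\delta$.
\item Form a set $O$ by including each name of $\names_t$ that is not blank under $\lambda$ with probability $\delta$.
\item Draw a uniformly random name $a\in\names_t$.
\item Make the buyer a \emph{spoiler} with probability $1/C$, and \emph{ordinary} otherwise.
\end{enumerate}

\noindent\textbf{Ordinary Valuations.} Let $\mathrm{cov}(T)$ be the least number of bundles, none of them valuable for $(t,a,\lambda)$, whose union contains $T$. It is $0$ for $T=\emptyset$ and $\infty$ if there is no such cover. An ordinary buyer has valuation
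\[
v(T)=\min\{1,\ \mathrm{cov}(T)/C\}.
\]
This function is monotone and subadditive, and $v(T)\le1/C$ unless $T$ is valuable.

\para{Spoiler Valuations.} Call $T$ \emph{spoiling} if, for some $a'\in O$, there is a witness that $T$ is valuable for $(t,a',\lambda)$ such that $a'\to b$ for every non-blank name $b$ in its scope. Here labels refer to $\lambda$. A spoiler has value $4$ for spoiling bundles, $2$ for other nonempty bundles, and $0$ for the empty bundle. This function is also monotone and subadditive. A spoiler \emph{succeeds} if she receives a spoiling bundle.

\para{Proof Overview.} The proof rests on four lemmas. The first shows that an ordinary buyer has value $1$ for her bundle $A_a$. The second, proved in Appendix~\ref{app:omitted} by a standard rounding, deduces that the optimum is large.

\begin{lemma}\label{lem:cover}
For every $t$, $\lambda$, and $a\in\names_t$: if $T_1\cup\dots\cup T_C\supseteq A_a$, then some $T_r$ is valuable for $(t,a,\lambda)$.
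\end{lemma}

\begin{lemma}\label{lem:opt}
For every $\theta$, the distributions $D_1^\theta,\dots,D_n^\theta$ have $\OPT\ge n/16$.
\end{lemma}

The other two lemmas concern a deterministic online mechanism. Expectations are over $\theta$, the samples, and the real types. Let $\sigma$ be the number of spoilers who succeed.

\begin{lemma}\label{lem:packing}
Every deterministic online mechanism has $\E[\sigma]\le n/(2C^2)$.
\end{lemma}

\begin{lemma}\label{lem:menu}
Let $c=c_0/(2n\ln(1/\delta))$ and let $m$ be sufficiently large. For every deterministic truthful mechanism with $k\le cm$ samples, the expected number of ordinary buyers who receive a valuable bundle is at most $2n/C+2C\cdot\E[\sigma]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the coins of the mechanism. By Lemmas~\ref{lem:packing} and~\ref{lem:menu}, ordinary buyers who receive valuable bundles contribute at most $3n/C$ to the expected welfare. The other ordinary buyers contribute at most $n/C$, and the spoilers at most $4n/C$. Averaging over the coins, there is a $\theta$ for which the expected welfare is at most $8n/C$. By Lemma~\ref{lem:opt} this is at most $(128/C)\,\OPT<\OPT/\gamma$.
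\end{proof}

The construction does not refer to the arrival order. The proofs below use only that the identity of the next buyer is determined by the coins, the samples, and the earlier reports. This gives the extensions to random and mechanism-chosen orders.

\subsection{Proof of Lemma~\ref{lem:cover}: Stale Events Cannot Cover}

We first prove the corresponding statement for events.

\begin{claim}\label{cla:events}
Fix $t$ and $\lambda$. If $G^1,\dots,G^C$ are stale, then their union is not $\Omega$.
\end{claim}

\begin{proof}
For each $r\in[C]$, take a ladder $(a_i^r,U_i^r,G_i^r)_i$ and windows $W_j^r$ showing that $G^r$ is stale.

\para{Ranking the Names.} Let $P$ be the set of all names $a_i^r$, so that $|P|\le Cn$. A cycle of the relation $\to$ on $P$ would give a closed walk of length at most $Cn$ in $\Gamma$, so there is none. We can therefore give the names in $P$ distinct positive \emph{ranks} such that $a\to b$ implies that $a$ has the higher rank. Names outside $P$ get rank $0$. By (L1), ranks increase along each ladder. Let $\rho_j^r$ be the largest rank of a name $a_i^r$ with $i\in W_1^r\cup\dots\cup W_j^r$, or $0$ if there is none.

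Let $X_i^r=\{b\in U_i^r\cap P: a_i^r\not\to b\}$. Let $\tilde G_i^r$ be the set of points that lie in $G_i^r$ after their coordinates in $X_i^r$ are set to $0$. Then $\tilde G_i^r$ depends only on names of lower rank than $a_i^r$. By (L2) we have $\sum_i|X_i^r|\le Cn$, and so
\begin{equation}\label{eq:clean}
\sum_i\mu(G_i^r\,\triangle\,\tilde G_i^r)\le p\cdot Cn=C .
\end{equation}
For the rest of this proof, hits are defined using $\tilde G_i^r$. This changes whether rung $i$ hits $x$ only if $x_{a_i^r}=1$ and $x_b=1$ for some $b\in X_i^r$. By (L3), the points hit more than $B$ times by ladder $r$ now have measure at most
\begin{equation}\label{eq:overload}
n\tau+p^2\cdot Cn<\alpha_J .
\end{equation}

\para{The Induction.} Let $h(q)=2^{q+1}-2$, so that $h(0)=0$ and $h(q)=2h(q-1)+2$. We prove the following by induction on $q$.

\begin{quote}
Let $R\subseteq[C]$, let $u\ge1$ satisfy $u+h(q)\le J$, and let $E$ be an event with $\mu(E)\ge\alpha_u$. Suppose that, for each $r\in R$, the event $E$ depends only on names of rank at most $\rho_u^r$, and every point of $E$ is hit by at least $b_r$ rungs of $W_1^r\cup\dots\cup W_u^r$. If $\sum_{r\in R}(B+1-b_r)\le q$, then
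\[
\mu\Big(E\setminus\bigcup_{r\in R}G^r\Big)\ge\alpha_{u+h(q)} .
\]
\end{quote}
The claim is the case $R=[C]$, $u=1$, $E=\Omega$, $b_r=0$, and $q=C(B+1)$.

The statement is trivial if $R=\emptyset$. By \eqref{eq:overload} we always have $b_r\le B$, so every term $B+1-b_r$ is at least $1$. In particular, $q=0$ forces $R=\emptyset$. Now let $q\ge1$ and $R\neq\emptyset$. Put $j=u+h(q-1)+1$, and choose $r\in R$ to minimize $\rho_j^r$.

\emph{Case 1: $\mu(E\cap G^r)<\alpha_j$.} Apply the induction hypothesis to $R\setminus\{r\}$ with the same $E$ and $u$. It gives a set of measure at least $\alpha_{j-1}$. Removing $G^r$ from it leaves measure at least $\alpha_{j-1}-\alpha_j\ge\alpha_j\ge\alpha_{u+h(q)}$.

\emph{Case 2: $\mu(E\cap G^r)\ge\alpha_j$.} Let $E'$ be the set of points of $E$ that are hit by some rung of $W_j^r$. For $i\in W_j^r$, let $F_i$ be the set of points of $E\cap\tilde G_i^r$ that are hit by no earlier rung of $W_j^r$. Since $j>u$, the event $F_i$ depends only on names of lower rank than $a_i^r$, and hence is independent of $x_{a_i^r}$. Splitting $E'$ according to the first hit,
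\[
\mu(E')=p\sum_{i\in W_j^r}\mu(F_i)\ \ge\ p\sum_{i\in W_j^r}\big(\mu(E\cap\tilde G_i^r)-\mu(E')\big)\ \ge\ p\Big(\frac{\alpha_j^4n}{4}-C\Big)-\mu(E').
\]
The last step uses \eqref{eq:stale}, \eqref{eq:clean}, and $p|W_j^r|\le1$. Thus $\mu(E')\ge\alpha_j^4/8-C/(2n)\ge\alpha_j^4/16\ge\alpha_{j+1}$.

The event $E'$ depends only on names of rank at most $\rho_j^r$. By the choice of $r$, we have $\rho_j^r\le\rho_{j+1}^{r'}$ for every $r'\in R$. Moreover, every point of $E'$ has an additional hit from $W_j^r$. So the induction hypothesis applies to $E'$, with index $j+1$ in place of $u$ and with $b_r$ increased by one. It gives a subset of $E\setminus\bigcup_{r'\in R}G^{r'}$ of measure at least $\alpha_{j+1+h(q-1)}=\alpha_{u+h(q)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For $|V|\le K$ define the energy
\[
e(V)=\sum_{r=1}^C\frac1m\sum_{z\in M}d_V(T_r,z)^2\ \in[0,C].
\]
The function $d_V(T_r,\cdot)$ is a conditional expectation with respect to a uniformly random item. So for $V\subseteq V'$,
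\begin{equation}\label{eq:energy}
e(V')-e(V)=\sum_{r=1}^C\frac1m\sum_{z\in M}\big(d_{V'}(T_r,z)-d_V(T_r,z)\big)^2 .
\end{equation}
Let $V_1=\{a\}$. For $\ell\in[L]$, let $V_{\ell+1}$ maximize the energy among supersets of $V_\ell$ of size at most $n^\ell$. At least $L/2$ levels $\ell$ satisfy $e(V_{\ell+1})-e(V_\ell)\le2C/L$. Fix such a level.

Let $U=V_\ell\setminus\{a\}$. Let $G^r$ be the set of $x$ with $d_{V_\ell}(T_r,x')\ge1/C$, where $x'$ is $x$ with coordinate $a$ set to $1$. The cell $[x']_{V_\ell}$ is contained in $A_a$, so the events $G^1,\dots,G^C$ cover $\Omega$.

We check that $(U,G^r)$ is a level-$\ell$ sketch of $T_r$ at $a$. Let $V\supseteq V_\ell$ have size at most $n^\ell$. On the event in \eqref{eq:sketch}, the densities $d_V(T_r,\cdot)$ and $d_{V_\ell}(T_r,\cdot)$ differ by more than $1/(2C)$. By \eqref{eq:energy} and the choice of $V_{\ell+1}$, this event contains at most a fraction $(2C)^2\cdot2C/L=\tau/2$ of the items. It depends only on $V$, so its measure is at most $\tau$ by Lemma~\ref{lem:items}(a).

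By Claim~\ref{cla:events}, some $G^r$ is not stale. This holds at each of at least $L/2$ levels, so a single $T_r$ has a sketch that is not stale at $L/(2C)$ or more levels.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:packing}: Few Spoilers Succeed}

Write $\lambda_t$ and $O_t$ for the labeling and the set in the real type of buyer $t$. When a spoiler $t$ succeeds, select by a fixed rule a name $a_t\in O_t$ and a witness showing that her bundle is spoiling. A name is \emph{old at time $t$} if, for some successful spoiler $s<t$, it equals $a_s$ or lies in the scope of her witness. Call the run \emph{clean} if $\lambda_t(b)=\theta(b)$ and $b\notin O_t$ for every $t$ and every name $b$ that is old at time $t$.

At most $nK$ names are old at time $t$. Given $\theta$, they are independent of the type of buyer $t$. So the run fails to be clean with probability at most $n\cdot nK\cdot2\delta\le1/(4C^2)$. As $\sigma\le n$ always, it suffices to show that $\sigma\le n/(4C^2)$ in every clean run.

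Fix a clean run. In this subsection $\to$ refers to $\theta$. Fix a level $\ell$, and let $S$ be the set of successful spoilers whose witness uses level $\ell$. For $t\in S$, let $T_t$ be her bundle and $(U_t,G_t)$ her sketch at this level. Cleanliness has two consequences for $t\in S$.
\begin{enumerate}
\item[(F1)] $a_t\notin U_s$ for all $s\in S$ with $s\le t$.
\item[(F2)] If $b\in U_t$ is old at time $t$ and $\theta(b)\ne\bot$, then $a_t\to b$.
\end{enumerate}

\noindent\textbf{Bounding the Overlap.} The set $V=\bigcup_{t\in S}(U_t\cup\{a_t\})$ has size at most $n^\ell$. The bundles $T_t$ are disjoint, so $\sum_{t\in S}d_V(T_t,x)\le1$ for all $x$. Applying \eqref{eq:sketch} to each $t\in S$ gives
\begin{equation}\label{eq:overlap}
\mu\big\{x:\ x\in G_t\text{ and }x_{a_t}=1\text{ for more than $B$ buyers }t\in S\big\}\le n\tau .
\end{equation}

\para{Partitioning into Paths.} Since $G_t$ is not stale, it has measure at least $\alpha_J$. Let the \emph{class} of $t$ be the least $u$ with $\mu(G_t)\ge\alpha_u$. Form a digraph on the buyers of class $u$, with an arc from $t$ to $s$ if $t>s$ and $a_t\to a_s$. We claim that every independent set $I$ has fewer than $(B+1)/\alpha_u$ vertices.

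First, $a_s\notin U_t$ for all $s,t\in I$. For $s\ge t$ this is (F1). For $s<t$, having $a_s\in U_t$ would give an arc by (F2). So the coordinates $(x_{a_s})_{s\in I}$ are independent of the events $(G_t)_{t\in I}$. Now suppose that $|I|\ge(B+1)/\alpha_u$. The number of $t\in I$ with $x\in G_t$ has mean at least $B+1$ and is at most $n$, so it exceeds $B$ with probability at least $1/n$. The event in \eqref{eq:overlap} then has measure at least $p^{B+1}/n>n\tau$, a contradiction.

By Theorem~\ref{thm:gm}, class $u$ can be partitioned into at most $(B+1)/\alpha_u$ paths. The \emph{predecessors} of $t$ are the buyers on her path who arrive before her.

The triples $(a_s,U_s,G_s)$ of these predecessors, in order of arrival, form a ladder for $(t,\lambda_t)$. Indeed, each $a_s$ is old at time $t$, so it keeps its label in $\lambda_t$. Hence the $a_s$ are relevant and (L1) holds. For (L2), a relevant name $b$ has $\lambda_t(b)=\theta(b)\neq\bot$. After the first predecessor $s$ with $b\in U_s$, the name $b$ is old, and (F2) applies to all later ones. Finally, (L3) follows from \eqref{eq:overlap}.

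\para{Counting Fresh Offers.} For $t\in S$ of class $u$ and for $u\le j\le J$, let $F_{t,j}$ be the set of points of $G_t$ that lie in $G_s$ for fewer than $\alpha_j^3n$ of the last $\alpha_jn$ predecessors $s$ of $t$. If $t$ has fewer predecessors than that, we use all of them. We claim that $\mu(F_{t,j})>\alpha_j/2$ for some such $j$.

Suppose not. For $j<u$ let $W_j=\emptyset$, in which case the premise of \eqref{eq:stale} never holds. For $j\ge u$, let $W_j$ consist of the last $\alpha_jn$ predecessors without the last $\alpha_{j+1}n$. These windows appear in the required order. Each point of $G_t\setminus F_{t,j}$ lies in $G_s$ for at least $\alpha_j^3n-\alpha_j^5n\ge\alpha_j^3n/2$ buyers $s\in W_j$. So $\mu(E\cap G_t)\ge\alpha_j$ implies
\[
\sum_{s\in W_j}\mu(E\cap G_s)\ge\frac{\alpha_j}{2}\cdot\frac{\alpha_j^3n}{2}.
\]
This makes $G_t$ stale for $(t,\lambda_t)$, contrary to the definition of a witness.

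Now fix $j$. The classes $u\le j$ consist of at most $2(B+1)/\alpha_j$ paths in total. Cut these paths into at most $(2B+3)/\alpha_j$ blocks, each of at most $\alpha_jn$ consecutive buyers. Within a block, a point $x$ can lie in $F_{t,j}$ only for the first $\alpha_j^3n$ buyers $t$ with $x\in G_t$. Hence $\sum_t\mu(F_{t,j})\le(2B+3)\alpha_j^2n$, and at most $(4B+6)\alpha_jn$ buyers have $\mu(F_{t,j})>\alpha_j/2$. Summing over $j$,
\[
|S|\le(8B+12)\,\alpha_1n\le28C\alpha_1n .
\]
This holds at each of the $L$ levels, and each successful spoiler belongs to $S$ at $L/(2C)$ or more levels. Therefore $\sigma\le56C^2\alpha_1n\le n/(4C^2)$. \qed

\subsection{Proof of Lemma~\ref{lem:menu}: Menus Cannot Exclude Spoilers}

Fix a buyer $t$. Let $\info$ consist of the types of all the samples and of the real buyers before $t$, a total of $\kappa\le n(k+1)$ types. Given $\info$, the bundle of buyer $t$ is a function of her report. Let $\menu$ be the set of bundles that she can obtain by reporting some ordinary valuation.

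\begin{claim}\label{cla:wmon}
If buyer $t$ is a spoiler and some $T\in\menu$ is spoiling for her, then she succeeds.
\end{claim}

\begin{proof}
Let $f$ be her valuation, and suppose that reporting $f$ gives bundle $T'$ at price $\pi'$. Let $v$ be an ordinary valuation whose report gives $T$ at price $\pi$. By truthfulness, $f(T')-\pi'\ge f(T)-\pi$ and $v(T)-\pi\ge v(T')-\pi'$. Adding these gives $f(T')\ge f(T)-v(T)\ge3$, and so $f(T')=4$.
\end{proof}

Call a name in $\names_t$ \emph{unseen} if it is blank in all $\kappa$ labelings of $\info$. Let $H_t$ be the set of unseen names $a$ for which $\menu$ contains a bundle that is valuable for $(t,a,\lambda_t)$. This set is determined by $\info$ and by the labels that $\lambda_t$ gives to names outside $\names_t$.

\begin{claim}\label{cla:hide}
Condition on $\info$, on $\lambda_t$ outside $\names_t$, and on buyer $t$ being a spoiler. If $|H_t|\ge N/C$, then she succeeds with probability at least $1/2$.
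\end{claim}

\begin{proof}
The hidden labeling, the erasures, and the sets $O$ are generated independently across names. So under the conditioning, the pairs $(\lambda_t(a),\mathbf 1[a\in O_t])$ for $a\in\names_t$ are still independent. Let $a$ be unseen and let $w$ be a vertex of $\Gamma$. By Bayes' rule, the conditional probability that $\theta(a)=w$ is at least $\delta^\kappa/(C|\Gamma|)$. Hence, conditionally,
\begin{equation}\label{eq:posterior}
\Pr[\lambda_t(a)=w\text{ and }a\in O_t]\ \ge\ \frac{\delta^\kappa}{C|\Gamma|}\,(1-\delta)\,\delta\ \ge\ \delta^{\kappa+2}.
\end{equation}

For each $a\in H_t$ fix a valuable bundle in $\menu$ and a witness for it, with scope $U(a)$. Join $a,b\in H_t$ by an edge if $b\in U(a)$. This graph has average degree at most $2K$, so it has an independent set $H'$ of size at least $N/(C(2K+1))$.

Condition further on $\lambda_t$ outside $H'$. This fixes the labels of all names in $U(a)$, for every $a\in H'$. By Theorem~\ref{thm:digraph}, some vertex $w(a)$ has an arc to every non-blank label of a name in $U(a)$. If $\lambda_t(a)=w(a)$ and $a\in O_t$, then the bundle fixed for $a$ is spoiling, and Claim~\ref{cla:wmon} applies. By independence and \eqref{eq:posterior}, the probability that this happens for no $a\in H'$ is at most
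\[
\exp\Big(-\frac{N\delta^{\kappa+2}}{C(2K+1)}\Big).
\]
Since $k\le cm$, we have $\delta^{\kappa+2}\ge\delta^{n+2}e^{-c_0m/2}$. As $N=\lfloor e^{c_0m}\rfloor$, the bound is at most $1/2$ for large $m$.
\end{proof}

Buyer $t$ is a spoiler with probability $1/C$, independently of $\info$ and $\lambda_t$. So Claim~\ref{cla:hide} gives
\[
\Pr[|H_t|\ge N/C]\le2C\cdot\Pr[t\text{ is a successful spoiler}].
\]
Suppose that buyer $t$ is ordinary, has name $a$, and receives a valuable bundle. This bundle is in $\menu$. Either $\theta(a)\ne\bot$, which has probability $1/C$, or $a$ is unseen and hence lies in $H_t$. The name $a$ is uniform and independent of $H_t$, so $\Pr[a\in H_t]\le1/C+\Pr[|H_t|\ge N/C]$. Summing over $t$ proves the lemma. \qed

\section{Bundle Pricing with \texorpdfstring{$O(m\log n)$}{O(m log n)} Samples}

We now prove Theorem~\ref{thm:upper}. In this section $n$ is arbitrary, and the constants of the previous section are not used.

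\subsection{The Mechanism}

Let $g=\lceil1/\epsilon\rceil$ and $k=\lceil g\,m\ln(2n)/\epsilon^2\rceil$. The mechanism uses $g+k$ sample profiles. Let $\beta$ be the largest value for $M$ that appears in the first $g$ profiles. For a valuation $v$, let $v^\beta$ equal $v$ if $v(M)\le\beta$, and the zero valuation otherwise.

Let $s_t^1,\dots,s_t^k$ be the remaining samples of buyer $t$. Set $\Phi_{n+1}\equiv0$. For $t=n,\dots,1$ and $R\subseteq M$, define
\begin{align*}
U_t(v,R)&=\max_{T\subseteq R}\big\{v(T)-\big(\Phi_{t+1}(R)-\Phi_{t+1}(R\setminus T)\big)\big\},\\
\hat u_t(R)&=\frac1k\sum_{i=1}^kU_t\big((s_t^i)^\beta,R\big),\qquad\qquad \Phi_t(R)=\Phi_{t+1}(R)+\hat u_t(R).
\end{align*}
This is the Bellman recursion for the truncated empirical product distribution. Thus $\Phi_t(R)$ is the optimal online welfare from buyers $t,\dots,n$ and items $R$ under that distribution. In particular it is monotone in $R$, and so $U_t(v^\beta,R)\in[0,\beta]$.

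The mechanism runs one of two auctions.
\begin{itemize}
\item \textbf{Grand bundle, with probability $1/5$.} Sell $M$ at price $\beta$ to the first buyer whose value for it exceeds $\beta$.
\item \textbf{Bundle prices, with probability $4/5$.} When buyer $t$ arrives and $R_t$ is the set of unsold items, let her buy a utility-maximizing bundle $T\subseteq R_t$ at price $\Phi_{t+1}(R_t)-\Phi_{t+1}(R_t\setminus T)$.
\end{itemize}
No buyer's report affects her own prices, so the mechanism is universally truthful.

\subsection{Welfare Analysis}

Given $\beta$, let $\OPT^\beta$ be the expected optimal welfare for the truncated valuations $v_t^\beta$.

\begin{lemma}\label{lem:grand}
The grand bundle auction has expected welfare at least $(1-\epsilon)\OPT-\E[\OPT^\beta]$.
\end{lemma}

\begin{proof}
Let $Z=\max_tv_t(M)$, and condition on $\beta$. The expected welfare is at least
\[
\Pr[Z\le\beta]\sum_t\E\big[v_t(M)\mathbf 1[v_t(M)>\beta]\big]\ \ge\ \Pr[Z\le\beta]\,(\OPT-\OPT^\beta)\ \ge\ \OPT-\OPT^\beta-\Pr[Z>\beta]\,\OPT .
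\]
Since $\beta$ is the maximum of $g$ independent copies of $Z$, the unconditional probability that $Z>\beta$ is at most $1/(g+1)\le\epsilon$.
\end{proof}

\begin{lemma}\label{lem:dp}
The bundle price auction has expected welfare at least $\E[\OPT^\beta]/4-2\epsilon\,\OPT$.
\end{lemma}

\begin{proof}
Let $u_t(R)=\E_{v\sim D_t}[U_t(v^\beta,R)]$. Given the samples and $R_t$, the expected utility of buyer $t$ is at least $u_t(R_t)$. The payments telescope:
\[
\sum_t\big(\Phi_{t+1}(R_t)-\Phi_{t+1}(R_{t+1})\big)=\Phi_1(M)-\sum_t\hat u_t(R_t).
\]
Payments are nonnegative, so the welfare $W$ satisfies
\begin{equation}\label{eq:welfare}
(1+\epsilon)\,\E[W]\ \ge\ \E[\Phi_1(M)]-\E\Big[\sum_t\big(\hat u_t(R_t)-(1+\epsilon)u_t(R_t)\big)\Big].
\end{equation}
Averaged over the samples, a draw from the empirical product distribution is a draw from the true one. So Theorem~\ref{thm:known} gives $\E[\Phi_1(M)]\ge\E[\OPT^\beta]/4$.

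To bound the last term of \eqref{eq:welfare}, condition on $\beta$. The term vanishes if $\beta=0$, so assume $\beta>0$. For a fixed chain $Q=(Q_1,\dots,Q_n)$ with $M=Q_1\supseteq\dots\supseteq Q_n$, let $X_Q=\sum_t(\hat u_t(Q_t)-(1+\epsilon)u_t(Q_t))$. Given the samples of the buyers after $t$, the quantity $k\hat u_t(Q_t)/\beta$ is a sum of $k$ independent variables in $[0,1]$, each with mean $u_t(Q_t)/\beta$. Every variable $Y\in[0,1]$ satisfies $\E[e^{\epsilon Y}]\le e^{\epsilon(1+\epsilon)\E[Y]}$. Integrating out the samples of buyers $1,\dots,n$ in this order gives $\E[e^{\epsilon kX_Q/\beta}]\le1$.

There are $n^m$ chains, so Jensen's inequality gives $\E[\max_QX_Q\mid\beta]\le\beta m\ln n/(\epsilon k)$. Also $\E[\beta]\le g\,\E[Z]\le g\,\OPT$. By the choice of $k$, the last expectation in \eqref{eq:welfare} is at most $\epsilon\,\OPT$. Since $\E[W]\le\OPT$, the lemma follows.
\end{proof}

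\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Combine Lemmas~\ref{lem:grand} and~\ref{lem:dp} with weights $1/5$ and $4/5$. The terms $\E[\OPT^\beta]$ cancel, and at least $(1/5-2\epsilon)\OPT$ remains.
\end{proof}

\section{Open Problems and Future Directions}

For subadditive buyers, universal truthfulness raises the number of samples needed for a constant ratio from one to linear in $m$. Three questions remain. First, our bounds differ by a factor of $\log n$, and we do not know whether $O(m)$ samples suffice for all $n$. Second, the constants in Theorem~\ref{thm:lower} involve several levels of exponentiation in $\gamma$, so the best ratio achievable with polylogarithmically many samples is unbounded but not determined. Third, our proof does not cover mechanisms that are only truthful in expectation. Such a mechanism can conceal which items it holds back until the buyer has committed to a report, and it is open whether this reduces the number of samples.

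\appendix
\section{Omitted Proofs}\label{app:omitted}

\subsection{Proof of Lemma~\ref{lem:items}}

Draw the $m$ items independently from $\mu$. There are at most $(2nN+1)^K\le(3n)^Ke^{mp^K/16}$ pairs $(V,x|_V)$ with $|V|\le K$. Each specifies an event of measure at least $p^K$, so by Chernoff bounds it violates (a) with probability at most $2e^{-mp^K/8}$. A given item and buyer violate (b) with probability at most $e^{-pN/3}$. Both union bounds tend to $0$ as $m\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:opt}}

We use Feige's rounding guarantee~\cite{Fei09}, proved here with recursive scores in the manner of~\cite{MNPSSS26}. An ordinary buyer with name $a$ \emph{requests} the bundle $Q=A_a$ with probability $1/4$. In all other cases the request is $Q=\emptyset$. Lemma~\ref{lem:cover} gives $v(A_a)=1$, so $\E[v_t(Q_t)]=(1-1/C)/4\ge1/8$. By Lemma~\ref{lem:items}(b), the expected number of buyers who request any given item is at most $n\cdot2p/4=1/2$.

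Take the infinite rooted $n$-ary tree. On the edge from each node to its $t$-th child, place an independent copy of the type and request of buyer $t$. The edges at the root carry the real buyers. For a node $u$ and an item $z$, let $Y_u(z)$ be the length of the longest downward path from $u$ on which every edge requests $z$. The expected number of such paths of length $h$ is at most $2^{-h}$, so $Y_u(z)$ is almost surely finite.

Write $Y_t$ for the vector at the $t$-th child of the root. Give item $z$ to buyer $t$ if she requests it and $Y_t(z)>Y_s(z)$ for every other buyer $s$ who requests it. These bundles are disjoint.

Fix $t$. Let $Y'$ be the vector at the root after its $t$-th edge and the subtree below that edge are replaced by an independent copy. Then $Y_t$ and $Y'$ are independent, identically distributed, and independent of $(v_t,Q_t)$. Every other buyer $s$ who requests $z$ has $Y'(z)\ge1+Y_s(z)$. So buyer $t$ receives all of $Q_t\cap\{z:Y_t(z)\ge Y'(z)\}$. Together with $Q_t\cap\{z:Y'(z)\ge Y_t(z)\}$, this set covers $Q_t$. By symmetry and subadditivity, her expected value is at least $\E[v_t(Q_t)]/2\ge1/16$. \qed

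{\small
\begin{thebibliography}{MNP+26}

\bibitem[AHL+15]{AHLNVW15}
Yogesh Anbalagan, Hao Huang, Shachar Lovett, Sergey Norin, Adrian Vetta, and Hehui Wu.
Large supports are required for well-supported Nash equilibria.
In \emph{Proceedings of APPROX/RANDOM}, 2015.

\bibitem[AKW14]{AKW14}
Pablo~D. Azar, Robert Kleinberg, and S.~Matthew Weinberg.
Prophet inequalities with limited information.
In \emph{Proceedings of SODA}, 2014.

\bibitem[CC23]{CC23}
Jos\'e Correa and Andr\'es Cristi.
A constant factor prophet inequality for online combinatorial auctions.
In \emph{Proceedings of STOC}, 2023.

\bibitem[CD26]{CD26}
Shuchi Chawla and Trung Dang.
A constant-factor single-sample prophet inequality for subadditive valuations.
arXiv:2611.31685, 2026.

\bibitem[CZ26a]{CZ26a}
Andr\'es Cristi and Jiechen Zhang.
The optimal competitive ratio for subadditive online combinatorial auctions is less than 1/2.
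arXiv:2611.24920, 2026.

\bibitem[CZ26b]{CZ26b}
Andr\'es Cristi and Jiechen Zhang.
An optimal single-sample prophet inequality for XOS valuations.
arXiv:2612.38511, 2026.

\bibitem[DKL20]{DKL20}
Paul D\"utting, Thomas Kesselheim, and Brendan Lucier.
An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions.
In \emph{Proceedings of FOCS}, 2020.

\bibitem[DKL+24]{DKLRS24}
Paul D\"utting, Thomas Kesselheim, Brendan Lucier, Rebecca Reiffenh\"auser, and Sahil Singla.
Online combinatorial allocations and auctions with few samples.
In \emph{Proceedings of FOCS}, 2024. arXiv:2409.11091.

\bibitem[Fei09]{Fei09}
Uriel Feige.
On maximizing welfare when utility functions are subadditive.
\emph{SIAM Journal on Computing}, 39(1):122--142, 2009.

\bibitem[Fel16]{Fel16}
Vitaly Feldman.
Generalization of ERM in stochastic convex optimization: The dimension strikes back.
In \emph{Proceedings of NeurIPS}, 2016.

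\bibitem[FGL15]{FGL15}
Michal Feldman, Nick Gravin, and Brendan Lucier.
Combinatorial auctions via posted prices.
In \emph{Proceedings of SODA}, 2015.

\bibitem[GHTZ21]{GHTZ21}
Chenghao Guo, Zhiyi Huang, Zhihao~Gavin Tang, and Xinzhi Zhang.
Generalizing complex hypotheses on product distributions: Auctions, prophet inequalities, and Pandora's problem.
In \emph{Proceedings of COLT}, 2021.

\bibitem[GM60]{GM60}
Tibor Gallai and Arthur~N. Milgram.
Verallgemeinerung eines graphentheoretischen Satzes von R\'edei.
\emph{Acta Scientiarum Mathematicarum (Szeged)}, 21:181--186, 1960.

\bibitem[Hai73]{Hai73}
J.~A. Haight.
Difference covers which have small $k$-sums for any $k$.
\emph{Mathematika}, 20:109--118, 1973.

\bibitem[JKMS24]{JKMS24}
Billy Jin, Thomas Kesselheim, Will Ma, and Sahil Singla.
Sample complexity of posted pricing for a single item.
In \emph{Proceedings of NeurIPS}, 2024.

\bibitem[KMRS26]{KMRS26}
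Twan Kroll, Calum MacRury, Rebecca Reiffenh\"auser, and Siddharth~M. Sundaram.
An efficient 1/4-competitive prophet inequality for subadditive combinatorial allocations.
arXiv:2612.11643, 2026.

\bibitem[MNP+26]{MNPSSS26}
Calum MacRury, Rian Neogi, Kanstantsin Pashkovich, Sahil Singla, Siddharth~M. Sundaram, and Chaitanya Swamy.
Efficient algorithms for online subadditive combinatorial allocations.
arXiv:2610.09050, 2026.

\bibitem[RS26]{RS26}
Aviad Rubinstein and Sahil Singla.
Improved combinatorial auctions with and without samples.
arXiv:2610.17517, 2026.

\bibitem[RWW20]{RWW20}
Aviad Rubinstein, Jack~Z. Wang, and S.~Matthew Weinberg.
Optimal single-choice prophet inequalities from samples.
In \emph{Proceedings of ITCS}, 2020.

\bibitem[SSSS10]{SSSS10}
Shai Shalev-Shwartz, Ohad Shamir, Nathan Srebro, and Karthik Sridharan.
Learnability, stability and uniform convergence.
\emph{Journal of Machine Learning Research}, 11:2635--2670, 2010.

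\bibitem[Sze78]{Sze78}
Endre Szemer\'edi.
Regular partitions of graphs.
In \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978.

\end{thebibliography}
}

\end{document}
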